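\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title{\bf Sharp bounds for the minimal discrete Willmore energy of simplicial spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete Willmore energy was introduced by Bobenko \cite{B1}. It vanishes exactly on convex
polyhedra inscribed in a sphere. Bobenko posed the problem of finding the minimal energy of a
non-inscribable simplicial sphere and asked for its combinatorial meaning.
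In this paper, we prove that for every simplicial sphere, and in every ambient dimension, the
infimum of the energy lies between $\pi\delta$ and $4\pi\delta$, where $\delta$ is the fractional
Hamiltonian defect of the graph, a number given by a linear program. Both constants are optimal.
We also find the exact minimum for all the Steinitz examples obtained by stacking a vertex on every
face of a triangulation with $m$ vertices. It equals $2\pi\lceil (m-4)/2\rceil$.
\end{abstract}

\section{Introduction}
\subsection{Background}
In 1832, Steiner asked whether every combinatorial type of convex polyhedron can be inscribed in a
sphere. Steinitz \cite{St} found the first counterexamples. Dillencourt \cite{D} showed that the
graph of an inscribed polyhedron is $1$-tough. Rivin \cite{R}, see also Hodgson, Rivin and Smith
\cite{HRS}, regarded inscribed polyhedra as ideal hyperbolic polyhedra and characterized the
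inscribable types by the solvability of a system of linear inequalities. Bao and Bonahon \cite{BB}
extended this characterization to hyperideal polyhedra. See Schlenker \cite{Sc} and Springborn
\cite{Sp} for the corresponding variational principles.

Bobenko \cite{B1} introduced a M\"obius invariant energy for simplicial surfaces, built from the
intersection angles of the circumcircles of the faces. It is a discrete analogue of the Willmore
energy, and it is used in geometry processing, see \cite{BS,BW,KPSS}. The energy is nonnegative and
vanishes exactly on convex inscribed polyhedra, flat edges being allowed. Its infimum over all
realizations of a given simplicial sphere therefore measures how far that sphere is from being
inscribable.

On the basis of numerical experiments, Bobenko \cite{B1} conjectured that the energies of
simplicial Willmore spheres have the form $2\pi N$, and asked for a combinatorial meaning of $N$.
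He also introduced the infimum $W_n$ over the realizations in the $n$-sphere. In
\cite[Section 2.2]{B2}, he posed the determination of the minimal energy as a general problem.
There he proved a lower bound in terms of the size of an independent set of vertices, and he
found the minimum for an example with $14$ vertices by means of Miquel's theorem. For the smallest
Steinitz example considered in \cite{B1}, which has $11$ vertices, the value $2\pi$ was reported
without proof.

In this paper, we determine the minimal energy of every simplicial sphere up to a factor of $4$,
by a combinatorial quantity which does not depend on the dimension. This is a quantitative form of
Rivin's theorem. For the Steinitz examples built on triangulations, we determine the minimum
exactly. The main tools are the theorem of Bao and Bonahon \cite{BB}, a parity argument in the
Clifford algebra, and a theorem of Kalai, Nevo and Novik \cite{KNN} on planar bipartite graphs.

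\subsection{Discrete Willmore energy and Hamiltonian defect}
Suppose $\T=\{V,E,F\}$ is a simplicial triangulation of the oriented $2$-sphere, which we call a
simplicial sphere. Its graph $G=(V,E)$ is simple, planar and $3$-connected. For $n\geq 2$, a
\emph{realization} of $\T$ in $\Sp^n=\R^n\cup\{\infty\}$ is a map $p:V\to\Sp^n$ which sends
adjacent vertices to distinct points. Self-intersections are allowed. Every face then has an
oriented circumcircle. Let $\beta(e)\in[0,\pi]$ be the angle between the oriented circumcircles of
the two faces at the edge $e$. Following \cite{B1}, set
\begin{equation}\label{energy}
W(p)=\sum_{e\in E}\beta(e)-\pi|V|,\qquad W_n(\T)=\inf_{p:V\to\Sp^n}W(p).
\end{equation}
Clearly $W_2(\T)\geq W_3(\T)\geq\cdots$.

A \emph{cut} of a graph is the set of edges joining a nonempty proper subset of its vertices to
the complement. For $w:E\to\R$ and $C\subset E$, we write $w(C)=\sum_{e\in C}w(e)$.

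\begin{definition}\label{def defect}
A weight $w:E\to[0,1]$ is \emph{admissible} if
\begin{description}
\item[(a)] $w(C)\geq 2$ for every cut $C$ of $G$;
\item[(b)] $w(C)\geq 1$ for every $v\in V$ and every cut $C$ of $G-v$.
\end{description}
The \emph{fractional Hamiltonian defect} of $\T$ is
$$\delta(\T)=\min\{w(E)\mid w \text{ is admissible}\}-|V|.$$
\end{definition}

The admissible weights with values in $\{0,1\}$ are the $2$-connected spanning subgraphs of $G$,
and (a), (b) are the standard linear relaxation of this condition, see \cite{GM}. Such a subgraph
has at least $|V|$ edges, with equality exactly for Hamiltonian cycles. In the same way, condition
(a) for the cuts around single vertices gives $\delta(\T)\geq 0$.

Our main result is the following.

\begin{theorem}\label{main theorem}
For every simplicial sphere $\T$ and every $n\geq 2$,
\begin{equation}\label{main inequality}
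\pi\,\delta(\T)\ \leq\ W_n(\T)\ \leq\ 4\pi\,\delta(\T).
\end{equation}
Both constants are optimal for every $n\geq2$. More precisely,
\begin{description}
\item[(1)] there are infinitely many $\T$ with $W_n(\T)=\pi\delta(\T)>0$ for all $n\geq2$;
\item[(2)] there is a $\T$ with $19$ vertices, $\delta(\T)=\frac12$ and $W_n(\T)=2\pi$ for all
$n\geq2$.
\end{description}
\end{theorem}

\begin{remark}
The upper bound is proved with embedded star-shaped polyhedra inscribed in the unit sphere of
$\R^3$. So (\ref{main inequality}) also holds for the infimum over embedded surfaces in $\R^3$.
\end{remark}

\begin{corollary}\label{main corollary}
Let $\T$ be a simplicial sphere and $n\geq 2$.
\begin{description}
\item[(1)] $W_n(\T)\leq W_2(\T)\leq 4W_n(\T)$.
\item[(2)] $W_n(\T)=0$ if and only if there is $w:E\to[0,1]$ with total weight $2$ at every vertex
and at least $2$ on every cut, that is, the subtour elimination polytope of $G$ is nonempty.
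\item[(3)] $W_n(\T)$ can be approximated within a factor of $4$ in polynomial time.
\item[(4)] If the removal of $s\geq1$ vertices leaves $c$ components, then
$W_n(\T)\geq\pi(c-s)$. If $G$ has a $2$-connected spanning subgraph with $|V|+k$ edges, then
$W_n(\T)\leq 4\pi k$.
\end{description}
\end{corollary}

When all the components are single vertices, the first estimate in (4) is the bound of
\cite[Section 2.2]{B2}.

For a simplicial sphere $\T$, let $K(\T)$ be obtained by adding a new vertex in every face and
joining it to the three vertices of that face. These are the examples of Steinitz, also known as
Kleetopes. For them we obtain the exact answer.

\begin{theorem}\label{main theorem Steinitz}
If $\T$ is a simplicial sphere with $m$ vertices, then for every $n\geq2$,
$$W_n(K(\T))=2\pi\left\lceil\frac{m-4}{2}\right\rceil,$$
and the infimum is attained by a realization in $\Sp^2$.
\end{theorem}

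\begin{remark}
For $m=5$, this proves that the $11$-vertex sphere of \cite{B1} has minimal energy $2\pi$. When
$\T$ is the octahedron, it gives the $14$-vertex example of \cite{B2}. For the whole family, the
minimum has the form $2\pi N$ predicted by Bobenko. We do not obtain an exact formula for
$W_n(\T)$ for a general simplicial sphere, and we make no claim about quantization outside this
family.
\end{remark}

\subsection{Plan of paper}
In Section \ref{section lower}, we show that $\beta/\pi$ is admissible for every realization,
which gives the lower bound in (\ref{main inequality}). In Section \ref{section upper}, we obtain
the upper bound from hyperideal polyhedra and deduce Corollary \ref{main corollary}. In Section
\ref{section exact}, we prove Theorem \ref{main theorem Steinitz} and the optimality of the two
constants.

\section{The lower bound}\label{section lower}

\subsection{Angles at a single edge}
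The angles $\beta(e)$ depend continuously on the realization, and injective realizations are
dense. So in all proofs of lower bounds we assume that $p$ is injective, and we identify a vertex
with its image.

Let $a\neq b$ be points of $\Sp^n$ and $x,y\notin\{a,b\}$. Send $a$ to $\infty$ by a M\"obius
transformation, and denote the resulting Euclidean angle $\angle xby\in[0,\pi]$ by
$\angle_{ab}(x,y)$. This number is M\"obius invariant and satisfies the triangle inequality in
$x,y$. Regard $\Sp^n$ as the ideal boundary of $\Hy^{n+1}$. The upper half-space model shows that
$\angle_{ab}(x,y)$ is the angle between the ideal triangles $abx$ and $aby$ along their common
side. In particular, it is symmetric in $a,b$.

Suppose that $abx$ and $aby$ are the two faces at an edge $ab$. We call $x,y$ the \emph{apexes} of
$ab$. If $a=\infty$, the oriented circumcircles are lines, directed from $b$ to $x$ and from $y$ to
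$b$, or both reversed. Hence
\begin{equation}\label{beta}
\beta(ab)=\pi-\angle_{ab}(x,y).
\end{equation}
Thus, if a vertex $v$ is at $\infty$, the angles $\beta(e)$ with $e\ni v$ are the exterior angles
of the polygon formed by the neighbors of $v$. In particular,
\begin{equation}\label{degree three}
\sum_{e\ni v}\beta(e)=2\pi\quad\text{if $v$ has degree $3$.}
\end{equation}

\begin{lemma}\label{edge lemma}
Let $ab$ be an edge with apexes $x,y$, and suppose $a,b\neq\infty$. Then
$$\beta(ab)\geq\pi-\angle axb-\angle ayb,$$
where the angle at an apex equal to $\infty$ is taken to be $0$.
\end{lemma}
\begin{proof}
For $x\neq\infty$, let $b',x'$ be the images of $b,x$ under an inversion centered at $a$. It sends
$\infty$ to $a$, and the triangle $ab'x'$ is similar to $axb$. So
$\angle_{ab}(x,\infty)=\angle x'b'a=\angle axb$. The same holds for $y$. Now apply (\ref{beta}) and
the triangle inequality for $\angle_{ab}$.
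\end{proof}

\subsection{Cycles and paths in the dual graph}
Let $G^*$ be the dual graph, whose edges we identify with those of $G$. A \emph{$v$-path} is a
simple path in $G^*$ of positive length whose two end faces contain $v$, whose other faces do not
contain $v$, and which crosses no edge containing $v$.

\begin{lemma}\label{duality}
A weight $w:E\to[0,1]$ is admissible if and only if every simple cycle of $G^*$ has weight at least
$2$ and, for every $v\in V$, every $v$-path has weight at least $1$.
\end{lemma}
\begin{proof}
Every cut contains a minimal cut, and the minimal cuts of a connected plane graph are the simple
cycles of its dual. This handles condition (a). The dual of $G-v$ is obtained from $G^*$ by
contracting the cycle around $v$ to a point. Each face containing $v$ has only one side not
containing $v$. So the simple cycles of this dual through the contracted point are exactly the
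$v$-paths, and its other simple cycles are simple cycles of $G^*$.
\end{proof}

The next lemma is proved by Rivin's argument \cite{R} with Fenchel's inequality. We give the
details, because here the surface is neither convex nor of codimension one.

\begin{lemma}\label{cycle lemma}
If a simple cycle of $G^*$ crosses the edges $e_1,\dots,e_k$, then
$\sum_{i=1}^k\beta(e_i)\geq2\pi$.
\end{lemma}
\begin{proof}
Recall that the exterior angles of a closed $k$-gon in Euclidean or hyperbolic space add up to at
least $2\pi$. Indeed, after a small perturbation its vertices are distinct. Joining one vertex to
all the others gives $k-2$ triangles, each with angle sum at most $\pi$. By the triangle inequality
for angles, the interior angles of the polygon add up to at most $(k-2)\pi$.

If all the $e_i$ contain a vertex $v$, they are exactly the edges at $v$. Send $v$ to $\infty$ and
apply this inequality to the polygon of its neighbors.

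Otherwise, regard the $e_i$ as geodesics in $\Hy^{n+1}$, and minimize the length of the closed
polygon $q_1\cdots q_k$ with $q_i\in e_i$. The minimum exists. For if a minimizing sequence were
unbounded, then along a subsequence all the $q_i$ would converge to one ideal point, which would be
a common endpoint of all the $e_i$. Consecutive geodesics are sides of an ideal triangle, so they
are disjoint, and the length is a smooth function.

Let $\tau$ be a unit tangent vector of $e_i$ at $q_i$. Let $\nu,\nu'$ be the unit normals of $e_i$
pointing into the preceding and the following ideal triangle. By (\ref{beta}), the angle between
$-\nu$ and $\nu'$ is $\beta(e_i)$. At the minimum, the incoming and outgoing unit tangent vectors
of the polygon have the same component along $\tau$. So they are
$$\cos\psi\,\tau-\sin\psi\,\nu\quad\text{and}\quad\cos\psi\,\tau+\sin\psi\,\nu'$$
for some $\psi\in(0,\pi)$. Their inner product is
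$\cos^2\psi+\sin^2\psi\cos\beta(e_i)\geq\cos\beta(e_i)$. Hence the exterior angle at $q_i$ is at
most $\beta(e_i)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{path lemma}
If a $v$-path crosses the edges $e_1,\dots,e_k$, then $\sum_{i=1}^k\beta(e_i)\geq\pi$.
\end{lemma}
\begin{proof}
Send $v$ to $\infty$ and add the inequalities of Lemma \ref{edge lemma} for $e_1,\dots,e_k$. In
the two end faces the apex is $v$, so nothing is subtracted for them. For each of the other $k-1$
faces, two of its three angles are subtracted. Hence the sum is at least $k\pi-(k-1)\pi=\pi$.
\end{proof}

By Lemmas \ref{duality}, \ref{cycle lemma} and \ref{path lemma}, we have the following result,
which is the lower bound in Theorem \ref{main theorem}.

\begin{theorem}\label{lower bound}
For every realization $p$ of $\T$ in $\Sp^n$, the weight $\beta/\pi$ is admissible. Consequently,
$W(p)\geq\pi\delta(\T)$.
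\end{theorem}

\section{The upper bound}\label{section upper}

\subsection{Hyperideal polyhedra}
We use the projective model of $\Hy^3$, the open unit ball in $\R^3\subset\mathbb{RP}^3$. A
\emph{strictly hyperideal polyhedron} is a compact convex polyhedron in an affine chart of
$\mathbb{RP}^3$ whose vertices lie outside the closed ball and whose edges all meet the open ball.
Its dihedral angles are measured in the hyperbolic metric. We need the following part of the
theorem of Bao and Bonahon.

\begin{theorem}[\cite{BB}]\label{BB theorem}
Let $\T$ be a simplicial sphere and $\theta:E\to(0,\pi)$. Suppose that
\begin{description}
\item[(i)] every simple cycle of $G^*$ has $\theta$-weight greater than $2\pi$;
\item[(ii)] every simple path of $G^*$ which joins two distinct faces with a common vertex $v$,
and is not contained in the cycle around $v$, has $\theta$-weight greater than $\pi$.
\end{description}
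Then there is a strictly hyperideal polyhedron with boundary complex $\T$ and exterior dihedral
angles $\theta$.
\end{theorem}

The next lemma comes from the disjointness of the polar planes of the vertices \cite{BB}. We
include a proof.

\begin{lemma}\label{center lemma}
After an isometry of $\Hy^3$, a strictly hyperideal polyhedron $P$ with boundary complex $\T$ is a
compact convex polyhedron in $\R^3$ with the origin in its interior.
\end{lemma}
\begin{proof}
Let $\mathcal{C}\subset\R^{3,1}$ be a pointed convex cone over $P$, and let $\xi_v$, $v\in V$, be
its generators with $\langle\xi_v,\xi_v\rangle=1$. For an edge $ab$, some positive combination of
$\xi_a,\xi_b$ is timelike. So $\langle\xi_a,\xi_b\rangle<-1$ and $\xi_a+\xi_b$ is timelike. For a
face $abc$ we get $\langle\xi_a+\xi_b,\xi_a+\xi_c\rangle<0$. By connectivity, all the vectors
$\xi_a+\xi_b$ with $ab\in E$ lie in one component of the timelike cone, which we call the future.

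Let $\Pi_a\xi=\xi-\langle\xi,\xi_a\rangle\xi_a$. For a neighbor $b$ of $a$,
$$\langle\Pi_a\xi_b,\Pi_a\xi_b\rangle=\langle\Pi_a\xi_b,\xi_a+\xi_b\rangle
=1-\langle\xi_a,\xi_b\rangle^2<0,$$
so $\Pi_a\xi_b$ is future timelike. By convexity, every $\xi_v$ with $v\neq a$ is a multiple of
$\xi_a$ plus a nonzero nonnegative combination of the $\xi_b$ with $ab\in E$. Hence $\Pi_a\xi_v$ is
future timelike for all $v\neq a$. With $\lambda=\langle\xi_a,\xi_v\rangle$, this gives
$\lambda^2>1$ and
$$0>\langle\Pi_a\xi_v,\Pi_v\xi_a\rangle=\lambda(\lambda^2-1).$$
Therefore $\langle\xi_a,\xi_v\rangle<-1$ for all $a\neq v$.

The vector $o=\sum_v\xi_v$ is interior to $\mathcal{C}$ and satisfies $\langle o,\xi_v\rangle<0$
for all $v$. So $o$ is timelike, and the hyperplane $\langle o,\cdot\rangle=-1$ meets
$\mathcal{C}$ in a compact set. It remains to move the point $[o]$ to the origin.
\end{proof}

\subsection{Radial projection to the sphere}

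\begin{lemma}\label{projection lemma}
Let $P$ be as in the conclusion of Lemma \ref{center lemma}, with vertices $P_v$ and exterior
dihedral angles $\theta$. Then $p(v)=P_v/|P_v|$ defines an embedded star-shaped polyhedron inscribed
in $\Sp^2$, and
$$W(p)\leq4\big(\theta(E)-\pi|V|\big).$$
\end{lemma}
\begin{proof}
For a face $f=abc$, consider the two tetrahedra
$$\Delta_f=\operatorname{conv}(0,P_a,P_b,P_c),\qquad
\Delta'_f=\operatorname{conv}(0,p(a),p(b),p(c)).$$
They span the same cone at the origin, and these cones subdivide $\R^3$. So the union of the
$\Delta'_f$ is a star-shaped polyhedron with embedded boundary $\T$.

Let $\omega_{f,a}$ be the common interior dihedral angle of $\Delta_f$ and $\Delta'_f$ along the
ray through $P_a$. For a side $e$ of $f$, let $\eta_{f,e}$ and $\alpha_{f,e}$ be the interior
dihedral angles of $\Delta_f$ and $\Delta'_f$ at the edge corresponding to $e$. If $f,f'$ are the
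two faces at $e$, then
\begin{equation}\label{angle sums}
\eta_{f,e}+\eta_{f',e}=\pi-\theta(e),\qquad \sum_{f\ni a}\omega_{f,a}=2\pi.
\end{equation}

The three edges of $\Delta_f$ at $P_a$ meet the ball, and the three faces at $P_a$ are orthogonal
to the polar plane of $P_a$. They cut out of this plane a hyperbolic triangle with angles
$\omega_{f,a},\eta_{f,ab},\eta_{f,ac}$. Its area is
$$A_{f,a}=\pi-\omega_{f,a}-\eta_{f,ab}-\eta_{f,ac}>0.$$
By (\ref{angle sums}), $\sum_{f\ni a}A_{f,a}=\sum_{e\ni a}\theta(e)-2\pi$. Hence
\begin{equation}\label{total area}
\sum_{f\in F}\sum_{a\in f}A_{f,a}=2\big(\theta(E)-\pi|V|\big).
\end{equation}
The vertex $p(a)$ of $\Delta'_f$ is ideal, so its link is a Euclidean triangle:
\begin{equation}\label{ideal link}
\omega_{f,a}+\alpha_{f,ab}+\alpha_{f,ac}=\pi.
\end{equation}
Put $t_{f,e}=\alpha_{f,e}-\eta_{f,e}$. Then $t_{f,ab}+t_{f,ac}=A_{f,a}$, and likewise at $b$ and
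$c$. Solving these three equations gives
\begin{equation}\label{angle change}
t_{f,ab}=\tfrac12(A_{f,a}+A_{f,b}-A_{f,c})\leq\tfrac12(A_{f,a}+A_{f,b}).
\end{equation}

The signed exterior angle of the star-shaped polyhedron at $e$ is
$$\sigma(e)=\pi-\alpha_{f,e}-\alpha_{f',e}=\theta(e)-t_{f,e}-t_{f',e}\in(-\pi,\pi).$$
By (\ref{beta}), $\beta(e)=|\sigma(e)|$. Adding (\ref{ideal link}) over the faces at $a$ gives
$\sum_{e\ni a}\sigma(e)=2\pi$, so $\sigma(E)=\pi|V|$. Since $\theta>0$, it follows from
(\ref{angle change}) that
$$W(p)=\sum_{e\in E}\big(|\sigma(e)|-\sigma(e)\big)
\leq2\sum_{f\in F}\sum_{e\subset f}\max(t_{f,e},0)
\leq2\sum_{f\in F}\sum_{a\in f}A_{f,a}.$$
Together with (\ref{total area}), this proves the lemma.
\end{proof}

We can now prove the upper bound in Theorem \ref{main theorem}.

\begin{theorem}\label{upper bound}
For every simplicial sphere $\T$, we have $W_2(\T)\leq4\pi\delta(\T)$.
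\end{theorem}
\begin{proof}
Take an admissible $w$ with $w(E)=|V|+\delta(\T)$. For $0<\varepsilon<1$, set
$$\theta(e)=\pi\left((1-\varepsilon)w(e)+\tfrac34\varepsilon\right)\in(0,\pi).$$
As $G$ is $3$-connected, every cut of $G$ has at least three edges and every cut of $G-v$ has at
least two edges. So every simple cycle of $G^*$ has $\theta$-weight greater than $2\pi$, and every
$v$-path has $\theta$-weight greater than $\pi$. Every path in condition (ii) of Theorem
\ref{BB theorem} contains a $v$-path: take one of its edges outside the cycle around $v$, and follow
the path in both directions until it first meets that cycle.

Hence Theorem \ref{BB theorem} applies. By Lemmas \ref{center lemma} and \ref{projection lemma},
$W_2(\T)\leq4(\theta(E)-\pi|V|)$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main corollary}]
Part (1) follows from (\ref{main inequality}). Write $\partial X$ for the cut of $G$ defined by
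$X\subset V$. If $V\setminus\{v\}$ is the disjoint union of nonempty sets $X,Y$, and $C$ is the set
of edges between them, then
\begin{equation}\label{cut identity}
2w(C)=w(\partial X)+w(\partial Y)-w(\partial\{v\}).
\end{equation}
So (a) implies (b) at every vertex $v$ with $w(\partial\{v\})=2$. An admissible weight has
$w(E)=|V|$ exactly when this equality holds at all vertices. This proves (2).

Conditions (a) and (b) can be separated by $|V|+1$ minimum cut computations. So $\delta(\T)$ is
computable in polynomial time \cite{GLS}, which proves (3).

For (4), let $X$ be one of the $c$ components and let $w$ be admissible. The edges meeting $X$ have
total weight $\frac12\sum_{v\in X}w(\partial\{v\})+\frac12w(\partial X)\geq|X|+1$. No edge meets two
components, so $w(E)\geq|V|-s+c$. For the second estimate, take for $w$ the indicator function of
the subgraph.
\end{proof}

\section{Exact values and optimality of the constants}\label{section exact}

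\subsection{A formula in the Clifford algebra}
Fix real symmetric matrices $\gamma_1,\dots,\gamma_n$ with $\gamma_i^2=1$ and
$\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\neq j$. For instance, take the left regular
representation of the Clifford algebra of $\R^n$ in its monomial basis. Identify $u\in\R^n$ with
the matrix $\sum_iu_i\gamma_i$. Then $uu'+u'u=2\langle u,u'\rangle$. So $u^{-1}=u/|u|^2$, and unit
vectors are orthogonal involutions.

For orthogonal matrices $g,h$, set
$$d(g,h)=\max_{|s|=1}\angle(gs,hs).$$
This is a bi-invariant metric with $d(1,-1)=\pi$. In particular,
$d(gg',hh')\leq d(g,h)+d(g',h')$. For unit vectors $u,u'\in\R^n$ we have
$\langle us,u's\rangle=\langle u,u'\rangle|s|^2$, so
\begin{equation}\label{vector distance}
d(uu',1)=d(u,u')=\angle(u,u').
\end{equation}
For distinct $a,b\in\R^n$, write $u_{ab}=(b-a)/|b-a|$. The following lemma is a version, valid in
all dimensions, of Bobenko's quaternionic formula for $\beta$ \cite{B1}.

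\begin{lemma}\label{Clifford lemma}
Let $ab$ be an edge with apexes $x,y$, and suppose that $a,b,x,y\neq\infty$. Then
$$d(u_{ax}u_{xb},\,-u_{ay}u_{yb})=\beta(ab).$$
\end{lemma}
\begin{proof}
Translate $a$ to the origin and apply the inversion $z\mapsto z^{-1}$, which sends $a$ to
$\infty$. Since $x^{-1}-b^{-1}=x^{-1}(b-x)b^{-1}$, the unit vector from $b^{-1}$ to $x^{-1}$ is
$u_{ax}u_{xb}u_{ab}$, and similarly for $y$. By (\ref{beta}) and (\ref{vector distance}),
$$\beta(ab)=d(u_{ax}u_{xb}u_{ab},\,-u_{ay}u_{yb}u_{ab}).$$
The factor $u_{ab}$ cancels by invariance.
\end{proof}

\subsection{The examples of Steinitz}
Suppose $\T$ has $m$ vertices, and hence $3m-6$ edges and $2m-4$ faces. We call the vertices and
edges of $\T$ \emph{old}, and the other vertices and edges of $K(\T)$ \emph{new}. The $2m-4$ new
vertices have degree $3$, and each new edge contains exactly one of them. By (\ref{degree three}),
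every realization of $K(\T)$ satisfies
\begin{equation}\label{Kleetope energy}
W(p)=2\pi(2m-4)+\sum_{e\text{ old}}\beta(e)-\pi(3m-4)=\pi(m-4)+\sum_{e\text{ old}}\beta(e).
\end{equation}
The new edges form a connected simple plane bipartite graph $Q$. Its faces are the $3m-6$
quadrilaterals $axby$, where $ab$ is an old edge and $x,y$ are its apexes in $K(\T)$.

\begin{lemma}\label{parity lemma}
If $m$ is odd, then $\sum_{e\text{ old}}\beta(e)\geq\pi$ for every realization of $K(\T)$ in
$\Sp^n$.
\end{lemma}
\begin{proof}
We may assume that no vertex is at $\infty$. To the edge of $Q$ joining an old vertex $a$ to a new
vertex $x$, assign the involution $u_{ax}$, for both directions of the edge. Multiplication along
closed paths defines a homomorphism $h$ from $\pi_1(Q)$ to the orthogonal group. The product around
the face $axby$ is
$$u_{ax}u_{bx}u_{by}u_{ay}=(u_{ax}u_{xb})(u_{ay}u_{yb})^{-1}.$$
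By Lemma \ref{Clifford lemma}, it has distance $\beta(ab)$ from $-1$. The same holds for its
conjugates and their inverses.

Since $Q$ lies on a sphere, there are loops $\ell_1,\dots,\ell_{3m-6}\in\pi_1(Q)$, one freely
homotopic to the boundary of each face, with $\ell_1\cdots\ell_{3m-6}=1$. As $3m-6$ is odd,
$$\pi=d\big(h(\ell_1)\cdots h(\ell_{3m-6}),(-1)^{3m-6}\big)
\leq\sum_id(h(\ell_i),-1)=\sum_{e\text{ old}}\beta(e).\qedhere$$
\end{proof}

To construct minimizers, we use the following theorem.

\begin{theorem}[\cite{KNN}, Theorem 1.5]\label{KNN theorem}
Let $Q$ be a simple planar bipartite graph, and assign generic vectors $\phi(v)\in\R^2$ to its
vertices. If real numbers $\mu_{uv}=\mu_{vu}$ on the edges satisfy
$\sum_{v:\,uv\in E(Q)}\mu_{uv}\phi(v)=0$ at every vertex $u$, then $\mu=0$.
\end{theorem}

\begin{lemma}\label{construction lemma}
There is a realization of $K(\T)$ in $\Sp^2$ for which $\sum_{e\text{ old}}\beta(e)$ is $0$ if $m$
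is even and $\pi$ if $m$ is odd.
\end{lemma}
\begin{proof}
Consider the polynomial map
$$\Phi:(\C^2)^{V(Q)}\to\C^{E(Q)},\qquad \Phi(\zeta)_{ax}=\det(\zeta_a,\zeta_x),$$
where $a$ is old and $x$ is new. A linear relation $\mu$ among the rows of its Jacobian satisfies
$\sum_v\mu_{uv}\zeta_v=0$ at every vertex $u$. By Theorem \ref{KNN theorem}, the differential of
$\Phi$ is surjective at a generic real point. So $\Phi$ is dominant, and its image contains the
complement of the zero set of a nonzero polynomial. In particular, the image meets every nonempty
open subset of $\R^{E(Q)}$.

As in Kasteleyn's method \cite{K}, choose signs on the edges of $Q$ whose product is $-1$ around
every face except possibly one. This is done by treating the faces from the leaves to the root of a
spanning tree of the dual of $Q$. The product over all faces is $+1$, since every edge occurs twice.
So the product around the last face is $-1$ if $m$ is even and $+1$ if $m$ is odd.

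The vectors $M\in\R^{E(Q)}$ which have nonzero entries with these signs, and for which
$$\rho_{ab}=\frac{M_{ax}M_{by}}{M_{ay}M_{bx}}\neq1$$
on every face $axby$, form a nonempty open set. Take $M=\Phi(\zeta)$ in this set, and put
$p(v)=[\zeta_v]\in\mathbb{CP}^1=\Sp^2$. The endpoints of a new edge have distinct images because
$M_{ax}\neq0$. The endpoints of an old edge have distinct images because $p(a)=p(b)$ would give
$\rho_{ab}=1$. So $p$ is a realization.

In a coordinate with $p(a)=\infty$ and $p(b)=0$, we have $\rho_{ab}=p(y)/p(x)$. By (\ref{beta}),
$\beta(ab)=0$ if $\rho_{ab}<0$, and $\beta(ab)=\pi$ if $\rho_{ab}>0$. The sign of $\rho_{ab}$ is
the product of the signs around the face, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem Steinitz} and of Theorem \ref{main theorem}(1)]
By (\ref{Kleetope energy}) and Lemmas \ref{parity lemma} and \ref{construction lemma}, the minimum
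of $W$ in any dimension is $\pi(m-4)$ for even $m$ and $\pi(m-3)$ for odd $m$, and it is attained
in $\Sp^2$. This is Theorem \ref{main theorem Steinitz}.

Condition (a) at the new vertices gives $\delta(K(\T))\geq2(2m-4)-(3m-4)=m-4$. Together with
Theorem \ref{lower bound}, this shows that $W_n(K(\T))=\pi\delta(K(\T))>0$ for every even $m\geq6$.
\end{proof}

\subsection{An extremal sphere with 19 vertices}
Indices in this subsection are taken modulo $3$. Triangulate a hexagon $a_0b_0a_1b_1a_2b_2$ by any
three noncrossing diagonals, and close it to a sphere by joining a vertex $v$ to its six vertices.
Stack a vertex $c_i$ on each face $va_ib_i$. Then stack vertices $x_i$, $y_i$, $z_i$ on the faces
$va_ic_i$, $vc_ib_i$, $a_ic_ib_i$ respectively. Denote the resulting simplicial sphere by $\T_{19}$.
It has $19$ vertices and $51$ edges.

\begin{lemma}\label{defect of example}
$\delta(\T_{19})\leq\frac12$.
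\end{lemma}
\begin{proof}
For each $i$, let
\begin{align*}
w&=1 &&\text{on } a_ix_i,\ b_iy_i,\ c_iz_i,\\
w&=\tfrac12 &&\text{on } vx_i,\ vy_i,\ c_ix_i,\ c_iy_i,\ a_iz_i,\ b_iz_i,\ b_ia_{i+1},
\end{align*}
and let $w=0$ on all other edges. Then $w(E)=19+\frac12$. The total weight is $3$ at $v$ and $2$ at
every other vertex. We check that $w$ is admissible.

The paths $L_i=a_ix_ic_iz_ib_iy_i$ and $L'_i=x_ia_iz_ic_iy_ib_i$ both span the set
$V_i=\{a_i,b_i,c_i,x_i,y_i,z_i\}$. On $G-v$, the weight $w$ is the average of the indicator
functions of the two forests
$$L_0\cup L_1\cup L_2\cup\{b_0a_1\},\qquad L'_0\cup L'_1\cup L'_2\cup\{b_1a_2,b_2a_0\}.$$
So for a nonempty $X\subset V\setminus\{v\}$, the edges inside $X$ have weight at most $|X|-1$.
Hence $w(\partial X)\geq2|X|-2(|X|-1)=2$, which proves (a).

By (\ref{cut identity}), condition (b) holds at all vertices other than $v$. A cut of $G-v$ which
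splits some $V_i$ meets both $L_i$ and $L'_i$. Any other cut of $G-v$ contains two of the edges
$b_ia_{i+1}$. In both cases its weight is at least $1$.
\end{proof}

\begin{lemma}\label{energy of example}
Every realization of $\T_{19}$ in $\Sp^n$ has $W\geq2\pi$.
\end{lemma}
\begin{proof}
Send $v$ to $\infty$. The nine vertices $x_i,y_i,z_i$ have degree $3$ and are pairwise
nonadjacent. By (\ref{degree three}), the angles on their $27$ edges add up to $18\pi$. Let $B_i$
be the sum of $\beta$ over the six edges between $v,a_i,b_i,c_i$. Let $B$ be the sum of $\beta$
over the three edges $b_ia_{i+1}$ and the three diagonals of the hexagon. Then
\begin{equation}\label{example energy}
W=B+B_0+B_1+B_2-\pi.
\end{equation}

Let $U_i$ be the angle opposite to $a_ib_i$ in the triangle of the hexagon which contains this
side. The twelve angles of the four triangles of the hexagon add up to $4\pi$. Applying Lemma
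\ref{edge lemma} to the six edges counted in $B$, we subtract each of these angles once, except for
$U_0,U_1,U_2$. Hence
\begin{equation}\label{hexagon estimate}
B\geq6\pi-\Big(4\pi-\sum_iU_i\Big)=2\pi+\sum_iU_i.
\end{equation}

Fix $i$ and drop it from the names of the vertices. By Lemma \ref{Clifford lemma},
$$d(u_{ax}u_{xc},-u_{az}u_{zc})=\beta(ac),\qquad d(u_{cy}u_{yb},-u_{cz}u_{zb})=\beta(cb).$$
Multiplying and using $u_{zc}u_{cz}=-1$, we get
$$d(u_{ax}u_{xc}u_{cy}u_{yb},\,-u_{az}u_{zb})\leq\beta(ac)+\beta(cb).$$
By (\ref{beta}), (\ref{vector distance}) and Lemma \ref{edge lemma},
$$d(u_{xc}u_{cy},1)=\beta(vc),\qquad d(u_{az}u_{zb},1)=\pi-\angle azb\leq\beta(ab)+U_i.$$
Therefore
\begin{equation}\label{turn estimate}
\angle(u_{ax},-u_{yb})=d(u_{ax}u_{yb},-1)\leq\beta(ac)+\beta(cb)+\beta(vc)+\beta(ab)+U_i.
\end{equation}

Put $s_i=u_{b_ia_{i+1}}$. The apexes of $va_i$ are $b_{i-1},x_i$, and those of $vb_i$ are
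$y_i,a_{i+1}$. So $\beta(va)=\angle(s_{i-1},u_{ax})$ and $\beta(vb)=\angle(u_{yb},s_i)$. With
(\ref{turn estimate}), this gives $\angle(s_{i-1},-s_i)\leq B_i+U_i$. Adding over $i$, we obtain
$$\pi=\angle(s_0,-s_0)\leq\angle(s_0,-s_1)+\angle(-s_1,s_2)+\angle(s_2,-s_0)\leq\sum_i(B_i+U_i).$$
Combined with (\ref{hexagon estimate}), this yields $B+B_0+B_1+B_2\geq3\pi$. The lemma follows from
(\ref{example energy}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
The inequalities (\ref{main inequality}) are Theorems \ref{lower bound} and \ref{upper bound}, and
part (1) was proved in the previous subsection. By Lemma \ref{energy of example}, Theorem
\ref{upper bound} and Lemma \ref{defect of example},
$$2\pi\leq W_n(\T_{19})\leq4\pi\delta(\T_{19})\leq2\pi$$
for every $n\geq2$. This proves part (2).
\end{proof}

\end{document}
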